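\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\BG{\mathsf{BG}}
\newcommand\HNN{\textsf{HNN}}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator\Sym{Sym}
\def\pair<#1>{{\langle\!\langle}#1{\rangle\!\rangle}}
\def\9{{\mathbf 1}}
\def\8{{\mathbf 2}}
\def\7{{\mathbf d}}

\begin{document}
\title{Amenability of groups acting on trees, by tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give an elementary proof that all of Bartholdi's monomial groups
  are amenable. The wreath decomposition turns a family of unit vectors
  of the regular representation into a single one, and a suitable
  family yields a vector that is closer to being invariant. For the
  Basilica group $\Gamma$ the computation takes a few lines.

  We also prove the algebraic clauses of Bartholdi's theorem, one of
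  which needs a correction, and its consequence: the amenable group
  \[\Delta=\langle b,t\mid[b,t^2]b^{-1},\,[[[b,t^{-1}],b],b]\rangle\]
  cannot be assembled from groups of subexponential growth.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This note reproves the main theorem of Bartholdi's
preprint~\cite{Bar02}, on the ``monomial'' groups of automorphisms of a
rooted tree. Amenability is obtained for all of these groups, without
the hypothesis made there (Theorem~\ref{thm:main}). The only tools are
the action on the first level of the tree and some inner products.

The motivating examples are the Basilica group $\Gamma$ and its
finitely presented extension
\begin{equation}\label{eq:Delta}
  \Delta=\langle b,t\mid[b,t^2]b^{-1},\,[[[b,t^{-1}],b],b]\rangle,
\end{equation}
which we also treat from scratch (Theorem~\ref{thm:gamma}).

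\subsection{Amenability}
An \emph{amenable} group is one carrying a finitely additive
probability measure, defined on all subsets and invariant under right
translation. Groups of subexponential growth have this property, and it
passes to subgroups, quotients, extensions and direct limits. Write
$\BG$ for the closure under these four operations of the class of
groups whose finitely generated subgroups grow
subexponentially~\cite[\S14]{CGH99}.

Grigorchuk and \.Zuk~\cite{GZ02} showed that $\Gamma\notin\BG$. Its
amenability was announced in~\cite{Bar02}. The first complete proof is
due to Bartholdi and Vir\'ag~\cite{BV05}, who point out that the
argument of~\cite{Bar02} has gaps.

\subsection{Automata groups}
Monomial groups are generated by bounded automata in the sense of
Sidki~\cite{Sid00}, and their amenability is known by several methods.

The first uses random walks. One finds a walk that reproduces itself,
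slowed down, on subtrees, and deduces that its speed or entropy
vanishes~\cite{BV05,Kai05}. Bartholdi, Kaimanovich and
Nekrashevych~\cite{BKN10} reached all bounded automata in this way, by
a reduction to certain ``mother groups''. Matte Bon, Nekrashevych and
Zheng~\cite{MNZ23} have taken the entropy method much further.

The second, due to Juschenko, Nekrashevych and de la
Salle~\cite{JNS16}, starts from recurrence of the Schreier graphs on
the boundary of the tree. It produces an invariant mean on a space of
configurations of germs, and then proves that the stabilizers of
configurations are amenable.

A third is Brieussel's construction~\cite{Bri14} of explicit F\o lner
sets in the alternating mother groups and related directed groups.

The proof below needs no random walk, entropy, recurrence, germs or
estimate on F\o lner sets. It rests on a map $\ell^2(W)^X\to\ell^2(W)$,
where $W$ is the automorphism group of the tree, under which inner
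products multiply. In the case of $\Gamma=\langle a,b\rangle$, if
$\phi$ is a unit vector and $\chi$ is the midpoint of $\phi$ and
$\phi b$ on the unit sphere, then passing from $\phi$ to
$\phi\otimes\chi$ changes the squared displacements under $a$ and $b$
by the rule
\[(\epsilon_a,\epsilon_b)\mapsto(\epsilon_b/2,\;\epsilon_a).\]
So they tend to $0$, and $\Gamma$ is amenable. The general case takes
about a page.

\subsection{Notation}
Groups act on the right. We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$,
and $G'$ is the derived subgroup of $G$. Hilbert spaces are real.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and Statement of Results}

\subsection{Actions on rooted trees}
Let $X=\{\9,\dots,\7\}$ with $d\ge2$, and let $W$ be the automorphism
group of the rooted tree $X^*$ of finite words, regarded as a discrete
group. The \emph{state} $g_v\in W$ of $g\in W$ at a word $v$ is defined
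by $(vw)^g=v^gw^{g_v}$, so that
\[(gh)_v=g_v\,h_{v^g}.\]
If $\pi_g$ is the permutation of $X$ induced by $g$, then
$g\mapsto\pair<g_\9,\dots,g_\7>\pi_g$ is an isomorphism
$\psi:W\to W\wr\Sym X$, which we usually omit from the notation. We
call $g$ \emph{rooted} if $g_x=1$ for all $x\in X$. We write $k*v$ for
the automorphism that acts as $k$ below $v$ and trivially elsewhere.

Following~\cite{Bar02}, a group $G=\langle S\rangle\le W$, with $S$
finite, is \emph{monomial} if
\begin{itemize}
\item the list $(s_x)_{s\in S,x\in X}$ contains each element of $S$
  exactly once, and its other entries are trivial;
\item every $\pi_s$, for $s\in S$, is a power of the cycle
  $(\9,\dots,\7)$.
\end{itemize}
Note that $1\notin S$, since otherwise $1$ would be listed at least $d$
times.

A group $G\le W$ is \emph{fractal} if, for every $v$, the map
$g\mapsto g_v$ sends the stabilizer of $v$ in $G$ into $G$. It is
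\emph{weakly branch over} a subgroup $K\neq1$ if moreover it is
transitive on every $X^n$ and $k*x\in K$ for all $k\in K$, $x\in X$. In
that case $k*v\in K$ for all words $v$.

\begin{thm}\label{thm:main}
  Let $G=\langle S\rangle$ be a monomial group.
  \begin{enumerate}
  \item\label{pt:amen} $G$ is amenable.
  \item\label{pt:fractal} $G$ is fractal. If it is transitive on $X$,
    then for all words $v,w$ of equal length and all $g\in G$ there is
    $h\in G$ with $v^h=w$ and $h_v=g$. In particular, every vertex
    stabilizer then maps \emph{onto} $G$.
  \item\label{pt:branch} Suppose that $G$ is transitive on $X$, that
    $\#S\ge2$, that $S$ is not of the form $\{a,a^{-1}\}$, and that no
    element of $S$ is rooted. Then $G$ is weakly branch over $G'$.
  \end{enumerate}
\end{thm}

This differs from the main theorem of~\cite{Bar02} in two respects.
There, amenability is claimed only when $G'/(G')^X$ is amenable; here
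nothing is assumed.

On the other hand, the last hypothesis of Point~\eqref{pt:branch} is
not written in~\cite{Bar02}, and \emph{without it the assertion is
  false}. Indeed, take the rooted element $r=(\9,\8)$ and
$s=\pair<s,r>$. Then $S=\{r,s\}$ satisfies all the other hypotheses.
But $r$ and $s$ are involutions, so $G'$ is cyclic, and a non-trivial
cyclic group cannot contain its own direct square. The added hypothesis
amounts to each generator having exactly one non-trivial state on the
first level. This is used tacitly in the proof in~\cite{Bar02}, and
holds for all the monomial examples listed there.

\subsection{$\mathbf\Gamma$ and $\mathbf\Delta$}
The \emph{Basilica group} is the monomial group
$\Gamma=\langle a,b\rangle$ on $X=\{\9,\8\}$ given by
\begin{equation}\label{eq:Gamma}
  a=\pair<b,1>(\9,\8),\qquad b=\pair<a,1>.
\end{equation}
Let $\sigma$ be the substitution $a\mapsto b$, $b\mapsto a^2$, and let
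$\Delta$ be defined by~\eqref{eq:Delta}.

\begin{thm}\label{thm:gamma}
  The following hold.
  \begin{enumerate}
  \item\label{pt:pres}
    $\Gamma=\langle a,b\mid[b^a,b]^{\sigma^n}\text{ for all }n\ge0\rangle$,
    the substitution $\sigma$ defines an injective endomorphism of
    $\Gamma$, and $\Delta$ is the corresponding ascending \HNN\
    extension.
  \item\label{pt:both} $\Gamma$ and $\Delta$ are amenable.
  \item\label{pt:BG} Neither of them belongs to $\BG$.
  \end{enumerate}
\end{thm}

\subsection{Reddite Caesari}
The amenability statements are known, by~\cite{BV05,BKN10}; what is
offered here is their proof. The closest earlier idea is the use of
elementary tensors as almost invariant vectors
in~\cite{JM13} and~\cite[\S2]{JNS16}. In~\cite{JNS16} the factors are
two-dimensional, are indexed by an infinite orbit, and are tuned by a
function of small Dirichlet energy. Here there are $d$ factors, each a
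copy of the regular representation, so that the product lies in the
regular representation again and the construction can be iterated. We
have not found this iteration in the literature.

The factor $1/2$ for $\Gamma$ is the counterpart of the series law
applied in~\cite{BV05}. The passage to a power of the alphabet comes
from~\cite{BKN10}, and the finite sets $A$ and $B_{xy}$ below are
modelled on the two finite groups that generate a mother group.
Points~\eqref{pt:pres} and~\eqref{pt:BG} of Theorem~\ref{thm:gamma} are
due to~\cite{GZ02,Bar02,BV05}, and our proofs are compressed versions
of theirs. The commutator trick in Point~\eqref{pt:branch} of
Theorem~\ref{thm:main} is adapted from~\cite{Bar02}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
Let $W$ act on $\ell^2(W)$ by $(\phi g)(h)=\phi(hg^{-1})$. We use
Reiter's classical criterion in the following form.

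\begin{lem}\label{lem:reiter}
  Let $G=\langle S\rangle\le W$. If there are unit vectors
  $\phi_n\in\ell^2(W)$ with $\|\phi_ns-\phi_n\|\to0$ for each $s\in S$,
  then $G$ is amenable.
\end{lem}
\begin{proof}
  The $\phi_n^2$ are probability measures on $W$, and
  $\|(\phi_ns)^2-\phi_n^2\|_1\le2\|\phi_ns-\phi_n\|$. Their limit $m$
  along a free ultrafilter is therefore finitely additive and
  $G$-invariant. If $T$ is a set of representatives of the cosets $wG$
  in $W$, then $E\mapsto m(TE)$ is the required measure on $G$.
\end{proof}

Given vectors $\phi_x\in\ell^2(W)$ for $x\in X$, define a function
$\bigotimes_x\phi_x$ on $W$ by
\[\Big(\bigotimes_x\phi_x\Big)(h)=\frac1{\sqrt{d!}}\prod_{x\in X}\phi_{x^h}(h_x).\]

\begin{lem}\label{lem:tensor}
  This function is in $\ell^2(W)$, and
  \begin{align}
    \Big\langle\bigotimes_x\phi_x,\bigotimes_x\chi_x\Big\rangle
    &=\prod_x\langle\phi_x,\chi_x\rangle,\label{eq:inner}\\
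    \Big(\bigotimes_x\phi_x\Big)g&=\bigotimes_x\phi'_x,
    \qquad\text{where }\phi'_{x^g}=\phi_xg_x.\label{eq:action}
  \end{align}
\end{lem}
\begin{proof}
  As $h$ runs through $W$, the pair $((h_x)_x,\pi_h)$ runs through
  $W^X\times\Sym X$. Summing over the states with $\pi_h$ fixed gives
  square-summability and~\eqref{eq:inner}. For~\eqref{eq:action}, note
  that
  $\phi'_{x^{hg}}((hg)_x)=(\phi_{x^h}g_{x^h})(h_xg_{x^h})=\phi_{x^h}(h_x)$.
\end{proof}

We begin with $\Gamma$. This case is not needed for the general one,
but it shows the mechanism.

\begin{proof}[Proof that $\Gamma$ is amenable]
  Let $\phi$ be a unit vector with $\langle\phi a,\phi\rangle=p$ and
  $\langle\phi b,\phi\rangle=q\ge0$. Put
  $\chi=(\phi+\phi b)/\sqrt{2+2q}$ and $\Phi=\phi\otimes\chi$; both are
  unit vectors. By Lemma~\ref{lem:tensor} we have
  $\Phi a=\chi\otimes\phi b$ and $\Phi b=\phi a\otimes\chi$, so
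  \[\langle\Phi a,\Phi\rangle=\langle\chi,\phi\rangle\langle\phi b,\chi\rangle=\frac{1+q}2,
    \qquad\langle\Phi b,\Phi\rangle=p.\]
  Start from a Dirac mass, for which $p=q=0$. After $2n$ steps
  $p=q=1-2^{-n}$, and Lemma~\ref{lem:reiter} applies.
\end{proof}

Now let $X$ be arbitrary. Let $A\cong\Sym X$ be the group of rooted
automorphisms, and for $x,y\in X$ put
\[B_{xy}=\{g\in W:\ x^g=y,\quad g_x=g,\quad g_z\in A\text{ for all }z\ne x\}.\]

\begin{prop}\label{prop:AB}
  The group generated by $A$ and all the $B_{xy}$ is amenable.
\end{prop}
\begin{proof}
  Call a \emph{frame of value $c$} a family of unit vectors $\alpha$
  and $(\beta_x)_{x\in X}$ in $\ell^2(W)$ such that, for all $x,y$,
  \[\alpha g=\alpha\ \ (g\in A),\qquad
    \beta_xg=\beta_y\ \ (g\in B_{xy}),\qquad
    \langle\alpha,\beta_x\rangle=c.\]
  For $g\in B_{xy}$ we then have
  $\|\alpha g-\alpha\|\le\|\alpha-\beta_x\|+\|\beta_y-\alpha\|=2\sqrt{2-2c}$.
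  By Lemma~\ref{lem:reiter}, it suffices to show that the supremum
  $c_*$ of the values of frames is $1$.

  \emph{There is a frame of value $0$.} An element of $B_{xy}$ is
  determined by its permutation of $X$ and its states at the letters
  $z\ne x$, so $B_{xy}$ is finite. The rule for the states of a product
  gives $1\in B_{yy}$, $B_{xy}^{-1}=B_{yx}$ and
  $B_{zx}B_{xy}\subseteq B_{zy}$. Hence the finite non-empty sets
  $C_y=\bigcup_zB_{zy}$ satisfy $C_xg=C_y$ for $g\in B_{xy}$. Take for
  $\beta_y$ the normalized indicator of $C_y$, and for $\alpha$ that of
  a coset $hA$ missing all the $C_y$.

  \emph{Frames produce new frames.} Given a frame of value $c$, and a
  unit vector $\gamma$ such that $\langle\gamma,\beta_x\rangle$ does
  not depend on $x$, put
  \[\alpha'=\gamma\otimes\dots\otimes\gamma,\qquad
    \beta'_x=\alpha\otimes\dots\otimes\beta_x\otimes\dots\otimes\alpha
    \quad(\beta_x\text{ in position }x).\]
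  Apply~\eqref{eq:action}. An element of $A$ only permutes the factors,
  so it fixes $\alpha'$. An element $g\in B_{xy}$ moves the factor
  $\beta_x$ of $\beta'_x$ to position $y$, turning it into
  $\beta_xg=\beta_y$, and acts on the other factors by elements of $A$,
  which fix $\alpha$. Thus $\beta'_xg=\beta'_y$. By~\eqref{eq:inner} we
  have a new frame, with
  \begin{equation}\label{eq:new}
    \langle\alpha',\beta'_x\rangle=\langle\gamma,\beta_x\rangle\langle\gamma,\alpha\rangle^{d-1},
    \qquad\langle\beta'_x,\beta'_y\rangle=c^2\quad(x\ne y).
  \end{equation}

  \emph{The value can be improved.} Take a frame of value $c$. After
  one application of the construction with $\gamma=\alpha$, which keeps
  the value, we may assume $\langle\beta_x,\beta_y\rangle=c^2$ for
  $x\ne y$. Then $u=\sum_y(\beta_y-c\alpha)$ satisfies
  \[\langle u,\alpha\rangle=0,\qquad\langle u,\beta_x\rangle=1-c^2,\qquad\|u\|^2=d(1-c^2).\]
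  Apply the construction again, with $\gamma$ the normalization of
  $\alpha+tu$ for some $t>0$. By~\eqref{eq:new} the new value is
  \[f(c,t)=\frac{c+t(1-c^2)}{\big(1+t^2d(1-c^2)\big)^{d/2}},\]
  so $f(c,t)\le c_*$. Letting $c$ tend to $c_*$, we get
  \[c_*\ge f(c_*,t)=c_*+t(1-c_*^2)+O(t^2)\qquad(t\to0).\]
  As $0\le c_*\le1$, this forces $c_*=1$.
\end{proof}

\begin{proof}[Point~\eqref{pt:amen} of Theorem~\ref{thm:main}]
  For $r\in S$, let $p(r)\in S$ be the generator having $r$ as a state
  on the first level. By induction on $n$, the list
  $(s_v)_{s\in S,v\in X^n}$ contains each $r\in S$ exactly once, as a
  state of $p^n(r)$, and its other entries are trivial. Choose
  $n=(\#S)!$, so that the map $P=p^n:S\to S$ satisfies $P^2=P$.

  The group $G$ acts faithfully on the tree of words over the alphabet
  $X^n$. Form $A$ and the $B_{xy}$ for this alphabet. If $P(s)\ne s$,
  then $s$ is not in the image of $P$; so its states on $X^n$ are all
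  trivial, and $s\in A$. If $P(s)=s$, then $s_v=s$ for exactly one
  $v\in X^n$. Every other non-trivial state $r$ of $s$ on $X^n$ has
  $P(r)=s\ne r$, hence lies in $A$ by the first case. So
  $s\in B_{v,v^s}$. Thus $G$ is a subgroup of the group of
  Proposition~\ref{prop:AB}.
\end{proof}

This completes the proof of amenability. The rest of the note is
algebra.

\begin{proof}[Point~\eqref{pt:fractal}]
  The states of the generators lie in $G$, hence so do the states of
  all elements of $G$, and $G$ is fractal.

  Assume $G$ transitive on $X$. Write $x\sim y$ if $x^h=y$ and $h_x=1$
  for some $h\in G$. This is an equivalence relation, and we claim it
  has a single class. Let $R$ be the set of rooted generators, and
  $H=\langle R\rangle$. Then $H$ acts freely on $X$, commutes there
  with every $\pi_s$, and preserves every class. The generators have
  $\#S$ non-trivial first-level states in all, and each generator
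  outside $R$ has at least one. So no generator has more than
  $\#R+1\le\#H$. Suppose a class $Y$ is not preserved by some $s\in S$.
  The sets $\{x\in Y:x^s\notin Y\}$ and $\{x\notin Y:x^s\in Y\}$ are
  then non-empty, disjoint and $H$-invariant, and $s_x\ne1$ on both.
  This gives $s$ at least $2\#H$ non-trivial states, a contradiction.
  So $G$ preserves each class, and the claim follows.

  By the claim, the set $\{h_x:h\in G,\ x^h=y\}$ is the same for all
  $x,y\in X$. It is a subgroup of $G$, as one sees by taking $x=y$, and
  it contains $S$. It is therefore $G$, which proves the assertion for
  words of length $1$. For longer words $xv$ and $yw$, choose by
  induction $k\in G$ with $v^k=w$ and $k_v=g$, and then $h\in G$ with
  $x^h=y$ and $h_x=k$.
\end{proof}

\begin{proof}[Point~\eqref{pt:branch}]
  Each $s\in S$ now has exactly one non-trivial first-level state $s'$,
  at a letter $x(s)$, and $s\mapsto s'$ is a permutation of $S$. We use
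  the rule $(k*x)^h=k^{h_x}*x^h$.

  Fix $s\in S$. For each orbit $O$ of $\pi_s$, put
  $u_O=\prod_{x\in O}s'*x$. All these orbits have the same size $m$,
  and $s^m=u_O$ for the orbit containing $x(s)$. Every $r\in S$
  permutes the orbits, and $(u_O)^r=u_{O^r}$ unless $x(r)\in O$. There
  is at most one such exception along each cycle of $r$ on the set of
  orbits, so the $u_O$ along a cycle are conjugate by powers of $r$. By
  transitivity, all the $u_O$ lie in $G$ and are conjugate in $G$.

  Given $r\in S$, take the exceptional orbit $O\ni x(r)$. Then
  \[[s',r']*x(r)^r=(u_{O^r})^{-1}(u_O)^r\in G'.\]
  Conjugating by the elements provided by Point~\eqref{pt:fractal}, we
  get $[s',r']^g*y\in G'$ for all $g\in G$ and $y\in X$. Since the
  $[s',r']^g$ generate $G'$, we have $k*y\in G'$ for all $k\in G'$.
  Transitivity on all levels is part of Point~\eqref{pt:fractal}.

  It remains to see that $G'\ne1$. Suppose $G$ is abelian. For each $s$
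  the conjugate elements $u_O$ coincide, so $\pi_s$ is a $d$-cycle. Let
  $r\ne s$ be generators, and $x=x(s)$. Since $x^r\ne x$, comparing the
  states of $sr$ and $rs$ at $x$ gives $s'\,r_{x^s}=r_x$. Since
  $x^s\ne x$, one of $r_{x^s}$ and $r_x$ is trivial. As $s'\ne1$ and
  $s'\ne r'$, the only possibility is $s'r'=1$. So any two distinct
  elements of $S$ are mutually inverse, and $S=\{a,a^{-1}\}$, which was
  excluded.
\end{proof}

We turn to $\Gamma$ and $\Delta$. The formulas~\eqref{eq:Gamma} also
define a homomorphism $\psi:F\to F\wr\Sym X$ on the free group $F$ on
$a,b$. The state $w_x$ of a word $w$ is obtained by following the
letter $x$ along $w$, and only the following steps contribute to it:
\begin{equation}\label{eq:steps}
  \9\xrightarrow{\,b^{\pm1}\,}\9\ \text{ gives }a^{\pm1},\qquad
  \9\xrightarrow{\,a\,}\8\ \text{ gives }b,\qquad
  \8\xrightarrow{\,a^{-1}\,}\9\ \text{ gives }b^{-1}.
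\end{equation}
In particular $|w_x|\le|w|$.

\begin{proof}[Point~\eqref{pt:pres} of Theorem~\ref{thm:gamma}]
  Put $\rho_n=[b^a,b]^{\sigma^n}$ and
  $\widetilde\Gamma=\langle a,b\mid\rho_n\ (n\ge0)\rangle$. We have
  $(b^a)^\psi=\pair<1,a^b>$ and $(a^2)^\psi=\pair<b,b>$. The latter
  gives $(w^\sigma)^\psi=\pair<w,b^j>$, where $j$ is the exponent sum
  of $b$ in $w$. Hence $\rho_0^\psi=1$ and
  $\rho_{n+1}^\psi=\pair<\rho_n,1>$. It follows that the $\rho_n$ are
  trivial in $\Gamma$, and that $\psi$, like $\sigma$, descends to
  $\widetilde\Gamma$. The same formula shows that $\sigma$ is injective
  on $\widetilde\Gamma$, and that $\psi$ is injective on its image
  $\langle b,a^2\rangle$. Exponent sums are well defined on
  $\widetilde\Gamma$, because the relators are commutators.

  \emph{The map $\psi$ is injective on $\widetilde\Gamma$.} Put
  $e_i=b^{a^i}$ and
  $L=\langle e_{2i}:i\in\Z\rangle\le\langle b,a^2\rangle$. By $\rho_0$,
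  the element $e_1$ commutes with $e_0$ and $e_2$. By $\rho_1$, the
  element $z=e_0^{-1}e_2=(a^{-2})^ba^2$ commutes with $a^2$. So
  $e_{2i+2}=e_{2i}z$ for all $i$, whence $L=\langle e_0,e_2\rangle$ is
  centralized by $e_1$. Conjugating by powers of $a^2$, we see that $L$
  and $L^a$ commute. Every element of $\widetilde\Gamma$ thus has the
  form $g=l\,m^a\,a^k$ with $l,m\in L$. Here $l^\psi=\pair<*,1>$ and
  $(m^a)^\psi=\pair<1,*>$, where the entries $*$ have exponent sum $0$
  in $b$. If $g^\psi=1$, then $k$ is even, and the exponent sum $k/2$
  of $b$ in $g_\9$ vanishes. Then $l^\psi=m^\psi=1$, so $l=m=1$ and
  $g=1$.

  \emph{We have $\widetilde\Gamma=\Gamma$.} Otherwise, let $w$ be a
  shortest word that is trivial in $\Gamma$ but not in
  $\widetilde\Gamma$. It is cyclically reduced and fixes $X$. By
  injectivity of $\psi$, some $w_x$ is again trivial in $\Gamma$ but
  not in $\widetilde\Gamma$. So $|w_x|=|w|$, and the closed path of $x$
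  along $w$ uses only the steps~\eqref{eq:steps}. It cannot visit $\8$,
  since it would enter by $a$ and leave by $a^{-1}$. Hence $w=b^k$ with
  $k\ne0$, and $w_x=a^k$. But $a^k$ is then also a shortest such word,
  and it is not a power of $b$, a contradiction.

  Finally, in the \HNN\ extension
  $\langle\Gamma,t\mid a^t=b,\ b^t=a^2\rangle$ each $\rho_n$ is a
  conjugate of $\rho_0$, so only $\rho_0$ needs to be kept. Eliminate
  $a=b^{t^{-1}}$. The relation $b^t=a^2$ becomes $b^{t^2}=b^2$, which
  is the first relation of~\eqref{eq:Delta}. Moreover
  $[[b,t^{-1}],b]=[b^{-1}a,b]=(b^a)^{-1}b$, so the second relation
  of~\eqref{eq:Delta} is equivalent to $\rho_0=1$.
\end{proof}

\begin{proof}[Point~\eqref{pt:both}]
  We have seen that $\Gamma$ is amenable. The increasing union
  $\bigcup_{n\ge0}t^n\Gamma t^{-n}$ is then an amenable normal subgroup
  of $\Delta$, with quotient $\Z$.
\end{proof}

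\begin{proof}[Point~\eqref{pt:BG}]
  Say that a group \emph{involves} $H$ if one of its subgroups maps
  onto $H$. This relation is transitive.

  \emph{$\Gamma$ has exponential growth.} We show that distinct
  positive words in $a,b$ are distinct in $\Gamma$. Take a shortest
  pair $u,v$ for which this fails. They have equal length, by exponent
  sums, and by minimality we may assume that $u$ begins with $a$ and
  $v$ with $b$. The positive words $u_\9$ and $v_\9$ are equal in
  $\Gamma$, and begin with $b$ and $a$ respectively. So $|u_\9|=|u|$ by
  minimality. By~\eqref{eq:steps}, a second letter of $u$ would
  contribute nothing to $u_\9$. Hence $u=a$ and $v=b$, which is absurd.

  \emph{Every normal subgroup $N\ne1$ of $\Gamma$ involves $\Gamma$.}
  By Theorem~\ref{thm:main}, $\Gamma$ is weakly branch over $\Gamma'$.
  Choose $g\in N$ and a word $v$ with $v^g\ne v$. For $k\in\Gamma'$,
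  the element $[g,k*v]\in N$ fixes $v$ and has state $k$ there. So $N$
  involves $\Gamma'$. Next, $\Gamma'$ fixes $\9$, and its states at
  $\9$ form a group $H$ containing $\Gamma'$ and $[a,b]_\9=a$. The
  stabilizer of $\9$ in $H$ contains $[a,b]$ and $a^2$, whose states at
  $\9$ are $a$ and $b$. So $\Gamma'$ involves $\Gamma$.

  Let $\mathcal C$ be the class of groups that do not involve $\Gamma$.
  It is closed under subgroups and quotients. A group that involves
  $\Gamma$ has a $2$-generated subgroup mapping onto $\Gamma$. Hence
  $\mathcal C$ is closed under direct limits, and contains the groups
  locally of subexponential growth. For extensions, let $M$ be normal
  in $E$, and let $H\le E$ map onto $\Gamma$. The image of $H\cap M$ is
  normal in $\Gamma$. If it is trivial, then $E/M$ involves $\Gamma$;
  if not, then $M$ does, by the previous paragraph. Therefore
  $\BG\subseteq\mathcal C$, while $\Gamma$ and $\Delta$ both involve
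  $\Gamma$.
\end{proof}

\begin{thebibliography}{MNZ23}

\bibitem[Bar02]{Bar02}
Laurent Bartholdi, \emph{Amenability of groups acting on trees},
preprint, 2002, arXiv:math/0204076.

\bibitem[BKN10]{BKN10}
Laurent Bartholdi, Vadim~A. Kaimanovich, and Volodymyr~V. Nekrashevych,
\emph{On amenability of automata groups}, Duke Math. J. \textbf{154}
(2010), no.~3, 575--598.

\bibitem[Bri14]{Bri14}
J\'er\'emie Brieussel, \emph{F\o lner sets of alternate directed
  groups}, Ann. Inst. Fourier \textbf{64} (2014); arXiv:1207.2820.

\bibitem[BV05]{BV05}
Laurent Bartholdi and B\'alint Vir\'ag, \emph{Amenability via random
  walks}, Duke Math. J. \textbf{130} (2005), no.~1, 39--56;
arXiv:math/0305262.

\bibitem[CGH99]{CGH99}
Tullio Ceccherini-Silberstein, Rostislav~I. Grigorchuk, and Pierre de
la Harpe, \emph{Amenability and paradoxical decompositions for
  pseudogroups and discrete metric spaces}, Trudy Mat. Inst. Steklov.
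\textbf{224} (1999), 68--111.

\bibitem[G\.Z02]{GZ02}
Rostislav~I. Grigorchuk and Andrzej \.Zuk, \emph{On a torsion-free
  weakly branch group defined by a three state automaton}, Internat. J.
Algebra Comput. \textbf{12} (2002), no.~1--2, 223--246.

\bibitem[JM13]{JM13}
Kate Juschenko and Nicolas Monod, \emph{Cantor systems, piecewise
  translations and simple amenable groups}, Ann. of Math. (2)
\textbf{178} (2013), no.~2, 775--787.

\bibitem[JNS16]{JNS16}
Kate Juschenko, Volodymyr Nekrashevych, and Mikael de la Salle,
\emph{Extensions of amenable groups by recurrent groupoids}, Invent.
Math. \textbf{206} (2016), no.~3, 837--867; arXiv:1305.2637.

\bibitem[Kai05]{Kai05}
Vadim~A. Kaimanovich, \emph{``M\"unchhausen trick'' and amenability of
  self-similar groups}, Internat. J. Algebra Comput. \textbf{15}
(2005), no.~5--6, 907--937.

\bibitem[MNZ23]{MNZ23}
Nicol\'as Matte Bon, Volodymyr Nekrashevych, and Tianyi Zheng,
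\emph{Liouville property for groups and conformal dimension},
arXiv:2305.14545.

\bibitem[Sid00]{Sid00}
Said Sidki, \emph{Automorphisms of one-rooted trees: growth, circuit
  structure, and acyclicity}, J. Math. Sci. (New York) \textbf{100}
(2000), no.~1, 1925--1943.

\end{thebibliography}
\end{document}
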